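# Assembly modes of Stewart–Gough platforms in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** A basic question of kinematics is how many positions a parallel manipulator can take once its leg lengths are fixed. For Stewart–Gough platforms in three-space the answer is 40. We treat the question in arbitrary dimension by degenerating groups of motions. We give a closed formula for the number of complex assembly modes, which proves a conjecture of Hauenstein, Sherman and Wampler. We also show that the maximal number of real assembly modes falls short of this number by at most a factor quadratic in the dimension.

## 1. Introduction

This paper concerns the forward kinematics of *Stewart–Gough platforms* in $\mathbb R^n$, for $n\ge2$. Throughout, we set
$$m=n+1,\qquad N=\binom m2=\dim \mathrm{SE}_n .$$
A platform consists of two rigid bodies joined by $N$ legs. The $e$-th leg connects a point $P_e$ of the moving body to a point $Q_e$ of the base, and has squared length $d_e$. An *assembly mode* is a direct isometry $(A,y)\in\mathrm{SE}_n(\mathbb C)$ satisfying the *leg equations*
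$$\langle AP_e+y-Q_e,\;AP_e+y-Q_e\rangle=d_e\qquad(e=1,\dots,N).\tag{$\diamondsuit$}$$
We write $C_n$ for the number of assembly modes of a general platform. We write $R_n$ for the largest number of real nondegenerate assembly modes of a real platform.

The literature provides the following information.

- **(L1)** In the plane, $C_2=R_2=6$; see [GSR92].
- **(L2)** The equality $C_3=40$ was established by several authors in the 1990s; see for example [RV95, Mou96, Wam96].
- **(L3)** Dietmaier [Die98] found, by a numerical search, a platform showing that $R_3=40$.
- **(L4)** On the $n$-sphere the corresponding count is the degree of $\mathrm{SO}_m$. Brandt, Bruce, Brysiewicz, Krone and Robeva [BBB+17] proved that
$$\deg\mathrm{SO}_m=2^{m-1}\Delta_m,\qquad \Delta_m:=\det\left(\binom{\alpha+\beta}{\alpha}\right)_{\alpha,\beta},\tag{1.1}$$
where $\alpha,\beta$ run through the nonnegative integers among $m-2,m-4,\dots$.
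- **(L5)** Hauenstein, Sherman and Wampler [HSW18] considered $C_n$, as the degree of $\mathrm{SE}_n$, in all dimensions. Their numerical computations for small $n$ led them to conjecture that $C_n=\deg\mathrm{SO}_{n+1}$ for every odd $n$.
- **(L6)** For rigid graphs, Dewar and Grasegger [DG24] proved that the Euclidean realization number is at most the spherical one. The inequality can be strict.

We know of no earlier formula for $C_n$, and of no earlier determination of the growth of $R_n$.

The group $\mathrm{SE}_n$ is not reductive, so the method of [BBB+17] does not apply to it. We therefore replace the task

> "Count the solutions of $(\diamondsuit)$"

by the task

> "Let the radius of the sphere grow, and count the solutions that escape."

Let $\Delta_m^{+}$ and $\Delta_m^-$ be the determinants obtained from (1.1) by adding $+1$, respectively $-1$, to every entry of the matrix. Our first result is the following.

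**Theorem 4.2.** *If $n$ is odd, then $C_n=2^n\Delta_{n+1}=\deg\mathrm{SO}_{n+1}$. If $n$ is even, then $C_n=2^{n-1}\Delta_{n+1}^+<\deg\mathrm{SO}_{n+1}$.*

| $n$ | 2 | 3 | 4 | 5 | 6 | 7 | 8 |
|---|---|---|---|---|---|---|---|
| $C_n$ | 6 | 40 | 304 | 4768 | 90496 | 3433600 | 161986560 |
| $\deg\mathrm{SO}_{n+1}$ | 8 | 40 | 384 | 4768 | 111616 | 3433600 | 196968448 |

*Table 1. Assembly modes in Euclidean space and on the sphere.*

Our second result concerns the assembly modes that can be built.

**Theorem 6.4.** *For every $n\ge2$,*
$$\frac{C_n}{n^2+n+2}\;\le\;\frac{\deg \mathrm{SO}_{n+1}}{n^2+n+2}\;\le\;R_n\;\le\;C_n .$$

Together with Corollary 4.3, this shows that both $C_n$ and $R_n$ equal $(\pi/2)^{N+O(n)}$. Thus each leg contributes on average a factor $\pi/2$. We do not decide whether $R_n=C_n$ for $n\ge4$.

Both proofs use contractions of groups in the sense of Inönü and Wigner [IW53]. The first contracts $\mathrm O_m$ to the Euclidean group. The second contracts the rotation group further, to several copies of the group of unitriangular matrices, whose points at infinity include many real ones. We then obtain real solutions from multiplicity-free degenerations, a method due to Sottile [Sot97].

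Section 2 linearizes the leg equations. Section 3 determines the limit of $\mathrm O_m$, and Section 4 derives the formula for $C_n$. Section 5 studies unitriangular matrices, and Section 6 constructs real platforms. The appendices contain facts on pairs of triangular matrices and an estimate for $\Delta_m$.

## 2. A compactification of $\mathrm{SE}_n$

We use the embedding that appears for $n=3$ in [Mou96, GNS15], and for general $n$ in [HSW18].

**Definition 2.1.** Let $\mathrm E_n$ be the group of pairs $(A,y)$ with $A\in \mathrm O_n(\mathbb C)$ and $y\in\mathbb C^n$. Put $x=-A^ty$ and $r=\langle y,y\rangle$. We embed $\mathrm E_n$ in the space $\mathbb P^{m^2}$ with coordinates $(M:h)$ by
$$M=\begin{pmatrix}A&y\\x^t&-r/2\end{pmatrix},\qquad h=1 .$$
We denote the closures by $\overline{\mathrm{SE}}_n\subset\overline{\mathrm E}_n$. Their intersections with $h=0$ are called *borders*.

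Changing the sign of the first row of $M$ exchanges the two components of $\overline{\mathrm E}_n$. Hence $\deg\overline{\mathrm E}_n=2\deg\overline{\mathrm{SE}}_n$.

Expanding $(\diamondsuit)$ turns a leg equation into
$$u^tMv=\gamma h,\qquad u=\binom Q1,\quad v=\binom P1,\quad 2\gamma=\langle P,P\rangle+\langle Q,Q\rangle-d.\tag{2.1}$$
Conversely, every equation $u^tMv=\gamma h$ with $u_mv_m\ne0$ is a multiple of a leg equation. If a real system of such equations has a nondegenerate real solution, then all $d_e$ are positive.

**Proposition 2.2.** *We have $R_n\le C_n=\deg\overline{\mathrm{SE}}_n$.*

*Proof.* The hyperplanes (2.1) have no common point, and the border has dimension $N-1$. So $N$ general ones do not meet on the border. By generic smoothness, all solutions are nondegenerate for general $\gamma_1,\dots,\gamma_N$. Bézout's theorem gives the equality. The inequality holds because nondegenerate solutions survive small perturbations. ∎

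**Notation.** From now on we replace projective varieties by their affine cones. We often use, without comment, that a real nondegenerate solution of a real system remains real and nondegenerate under small real perturbations.

## 3. The border of the limit

For $t\neq0$, consider the condition that
$$\begin{pmatrix}A&ty\\tx^t&h-t^2r/2\end{pmatrix}$$
is $h$ times an orthogonal matrix. With $s=t^2$, it reads
$$\begin{aligned}
A^tA+sxx^t&=h^2I,& A^ty+(h-sr/2)x&=0,&\langle y,y\rangle&=hr-sr^2/4,\\
AA^t+syy^t&=h^2I,& Ax+(h-sr/2)y&=0,&\langle x,x\rangle&=hr-sr^2/4 .
\end{aligned}\tag{3.1}$$

**Definition 3.1.** Let $\mathcal X$ be the closure of the set of solutions $(M,h,s)$ of (3.1) with $hs\ne0$. Let $X_0$ be its fiber over $s=0$.

The variety $\mathcal X$ has pure dimension $N+2$ and is flat over the $s$-line. So $X_0$ has pure dimension $N+1$ and degree $\deg\mathrm O_m=2^m\Delta_m$.

**Lemma 3.2.** *The components of $X_0$ not contained in $h=0$ are those of $\overline{\mathrm E}_n$. They have multiplicity one.*

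*Proof.* For $h=1$ and $s=0$, the equations define $\mathrm E_n$. There the equations in the first line of (3.1) have independent differentials in $(A,x,r)$. For $s\ne0$ they imply the second line. Hence $\mathcal X$ contains these points and is smooth over the $s$-line at them. ∎

**Definition 3.3.** Let $n=2k$. We define $\Sigma$ as the set of points $(M,0)$ such that
$$\operatorname{im}M\subset L\oplus\mathbb C,\qquad \operatorname{im}M^t\subset L'\oplus\mathbb C$$
for some isotropic subspaces $L,L'\subset\mathbb C^n$ of dimension $k$.

There are two families of such subspaces, so $\Sigma$ has four components. Each has dimension $k(k-1)+(k+1)^2=N+1$.

**Proposition 3.4.** *If $n$ is odd, then $X_0$ has no component in $h=0$. If $n$ is even, then every such component is a component of $\Sigma$.*

*Proof.* For $h=s=0$, the equations say that $L=\operatorname{im}A$ and $L'=\operatorname{im}A^t$ are isotropic, and that $y\in L^\perp$ and $x\in L'^\perp$ are isotropic vectors. The coordinate $r$ is free. We stratify by rank, as in [BG21].

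Let $j=\operatorname{rk}A$ and $\varepsilon=n-2j$. The isotropic $j$-planes form a family of dimension $j(n-j)-\binom{j+1}2$. So $A$ depends on
$$2j(n-j)-j(j+1)+j^2=\binom n2-\binom\varepsilon2$$
parameters.

If $\varepsilon>0$, the quadratic form is nonzero on $L^\perp$ and on $L'^\perp$. Each of $x,y$ then depends on $n-j-1$ parameters, and the stratum has dimension
$$\binom n2-\binom\varepsilon2+(n+\varepsilon-2)+1=N-\binom{\varepsilon-1}{2}\le N .$$
If $\varepsilon=0$, then $L^\perp=L$ and $L'^\perp=L'$, so the stratum lies in $\Sigma$. ∎

**Proposition 3.5.** *For $n=2k$, each component of $\Sigma$ occurs in $X_0$ with multiplicity one.*

*Proof.* The group $\mathrm O_n\times\mathrm O_n$ acts on $\mathcal X$ and permutes the four components transitively. It suffices to treat one of them.

Let $A(h)$ be block diagonal, with $k$ blocks $\left(\begin{smallmatrix}c&-\sigma\\ \sigma&c\end{smallmatrix}\right)$, where $c=(1+h^2)/2$ and $\sigma=(1-h^2)/(2\sqrt{-1})$. Then
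$$A=A(h),\qquad x=y=0,\qquad r=1,\qquad s=4h$$
solves (3.1). Letting $h\to0$, we obtain a point $z\in\mathcal X\cap\Sigma$ at which $A$ has rank $k$.

Let $\mathcal X'$ be the scheme defined by (3.1). Its tangent space at $z$ is given by
$$\dot A^tA+A^t\dot A=0,\quad \dot AA^t+A\dot A^t=0,\quad A^t\dot y=0,\quad A\dot x=0,\quad 4\dot h=\dot s .$$
Put $L=\operatorname{im}A$ and $L'=\ker A$. The first two equations impose three sets of conditions:

- $\dot A(L')\subset L$, which is $k^2$ conditions;
- a skew-symmetry condition on the induced map $\mathbb C^n/L'\to\mathbb C^n/L$, which is $\binom{k+1}2$ conditions;
- a skew-symmetry condition on the induced map $L'\to L$, which is again $\binom{k+1}2$ conditions.

So $\dot A$ has $2k^2-k=\binom n2$ free parameters. The tangent space therefore has dimension $\binom n2+n+2=N+2=\dim\mathcal X$.

It follows that $\mathcal X'$ is smooth at $z$ and coincides with $\mathcal X$ near $z$. As $\Sigma\subset\mathcal X'$, the component of $\Sigma$ through $z$ lies in $X_0$. Finally, $\dot s$ is not identically zero on the tangent space, so $X_0$ is smooth at $z$. ∎

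## 4. The Counting Theorem

**Lemma 4.1.** *For $n=2k$ we have $\deg\Sigma=2^n\Delta_m^-$.*

*Proof.* Let $\mathrm{OG}\subset\mathrm{Gr}(k,2k)$ be the variety of isotropic subspaces, with both its components. The cone $\Sigma$ is the birational image of the vector bundle $(L\oplus\mathcal O)\otimes(L'\oplus\mathcal O)$ over $\mathrm{OG}\times\mathrm{OG}$.

Let $\xi_1,\dots,\xi_k$ and $\eta_1,\dots,\eta_k$ be the Chern roots of the duals of $L$ and $L'$, and put $\xi_0=\eta_0=0$. Then $\deg\Sigma$ is the Segre number
$$\int_{\mathrm{OG}\times\mathrm{OG}}\;\prod_{i,j=0}^k\frac1{1-\xi_i-\eta_j}.$$

The class of $\mathrm{OG}$ is $\prod_{1\le i\le j\le k}(\xi_i+\xi_j)$, which is $2^k$ times the Schur polynomial $s_{(k,\dots,1)}$. Put $V(\xi)=\prod_{1\le i<j\le k}(\xi_i-\xi_j)$. By Schubert duality, $\int_{\mathrm{OG}}F$ is $2^k$ times the coefficient of $\xi_1^{2k-1}\xi_2^{2k-3}\cdots\xi_k$ in $F\cdot V(\xi)\,\xi_1\cdots\xi_k$.

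Cauchy's identity gives
$$V(\xi)\,\xi_1\cdots\xi_k\cdot V(\eta)\,\eta_1\cdots\eta_k\prod_{i,j=0}^k\frac1{1-\xi_i-\eta_j}=\det\left(\frac1{1-\xi_i-\eta_j}\right)_{i,j=0}^k .$$
Extracting coefficients, we get $\deg\Sigma=4^k\det\left(\binom{\alpha+\beta}\alpha\right)$, with $\alpha,\beta\in\{0,1,3,\dots,2k-1\}$. The row and the column indexed by $0$ consist of ones. Subtracting that row from the others leaves $\Delta_m^-$. ∎

**Theorem 4.2.** *If $n$ is odd, then $C_n=2^n\Delta_{n+1}=\deg\mathrm{SO}_{n+1}$. If $n$ is even, then $C_n=2^{n-1}\Delta_{n+1}^+<\deg\mathrm{SO}_{n+1}$.*

*Proof.* By Proposition 2.2 and Section 3, the number $\deg X_0=2^m\Delta_m$ equals $2C_n$ for odd $n$, and $2C_n+\deg\Sigma$ for even $n$. This proves the odd case and the strict inequality.

A determinant is affine-linear along a rank-one perturbation, so $\Delta_m^++\Delta_m^-=2\Delta_m$. For even $n$, Lemma 4.1 now gives
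$$2C_n=2^n(2\Delta_m-\Delta_m^-)=2^n\Delta_m^+ .\qquad∎$$

**Corollary 4.3.** *We have $(\pi/2)^N\le C_n\le2^n(\pi/2)^N$.*

*Proof.* The matrix in (1.1) is positive definite (see Appendix C), so $\Delta_m^+\ge\Delta_m$. Hence $2^{n-1}\Delta_m\le C_n\le2^n\Delta_m$. Apply Proposition C.1 and use $\lfloor m/2\rfloor\le n-1$. ∎

## 5. Unitriangular matrices

We now prepare the proof of Theorem 6.4. Let $U$ be the group of upper unitriangular $m\times m$ matrices, and let $B$ be the group of invertible upper triangular ones. The groups $\mathbf U=U\times U$ and $\mathbf B=B\times B$ act on pairs of upper triangular matrices by
$$(g,g')\cdot(a,b)=(gag'^{-1},\,g'bg^{-1}).$$

**Definition 5.1.** Let $W=W_m$ be the closure of the set of triples $(a,b,h)=(hg,hg^{-1},h)$ with $g\in U$ and $h\ne0$. Its border is $\partial W=W\cap\{h=0\}$. For $m=0$, we let $W$ be the $h$-line.

The variety $W$ is $\mathbf U$-stable of dimension $N+1$. On it we have $ab=ba=h^2I$ and $b_{i,i+1}=-a_{i,i+1}$. So $\partial W$ lies in the variety $\mathcal C$ of pairs of strictly upper triangular matrices with $ab=ba=0$.

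We regard $a$ as a map from a space with basis $f_1,\dots,f_m$ to a space with basis $e_1,\dots,e_m$, and $b$ as a map in the other direction.

**Definition 5.2.** A *placement* $\rho$ is a set of arrows $f_q\to e_p$ (*$a$-arrows*) and $e_q\to f_p$ (*$b$-arrows*), with $p<q$, no two of which share a basis vector. We call $p$ the *left end*, $q$ the *right end* and $q-p$ the *length* of the arrow.

A *monomial pair of shape $\rho$* is a pair $(a,b)$ whose nonzero entries sit exactly at the arrows. We let $O_\rho$ be the union of the $\mathbf U$-orbits of these pairs.

Each $O_\rho$ is a $\mathbf B$-orbit, and $\mathcal C$ is their disjoint union (Lemma A.1). A point of $O_\rho$ is $\mathbf U$-equivalent to a unique monomial pair. The entries of that pair are the *arrow coordinates* of the point.

**Definition 5.3.** A *pattern* $\pi$ is a partial matching of $\{1,\dots,m\}$ obtained from zero or one points by repeatedly inserting two adjacent points joined by an arc. Putting an $a$-arrow and a $b$-arrow on each arc gives a placement, which we also call $\pi$.

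For an arc $\alpha$, let $\chi_\alpha$ be the coordinate of its $a$-arrow divided by that of its $b$-arrow. For signs $\sigma=(\sigma_\alpha)$, let $Z_\pi^\sigma$ be the closure of $\{\chi_\alpha=\sigma_\alpha\text{ for all }\alpha\}\subset O_\pi$. We write $Z_\pi$ when all signs are $-1$.

Fix $i<m$. In the following formulas, $p<i$ and $q>i+1$. Let $H_i\cong\mathbb A^{m-2}$ be the group of matrices
$$g=I+\sum_p\lambda_pE_{pi}+\sum_q\mu_qE_{i+1,q},$$
where the $E_{jl}$ are the matrix units. An element $(g,g')\in H_i\times H_i$ fixes $a_{i,i+1}$ and $b_{i,i+1}$, and it acts by
$$\begin{aligned}a_{p,i+1}&\mapsto a_{p,i+1}+\lambda_pa_{i,i+1},& a_{iq}&\mapsto a_{iq}-\mu'_qa_{i,i+1},\\ b_{p,i+1}&\mapsto b_{p,i+1}+\lambda'_pb_{i,i+1},& b_{iq}&\mapsto b_{iq}-\mu_qb_{i,i+1}.\end{aligned}\tag{5.1}$$

**Lemma 5.4.** *The action of $H_i\times H_i$ on block sums, with one block on the indices $\{i,i+1\}$, gives an isomorphism*
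$$\mathbb A^{2m-4}\times\mathbb C^*\times W_{m-2}\;\cong\;W_m\cap\{a_{i,i+1}\ne0\}$$
*that preserves $h$.*

*Proof.* A unique $(g,g')$, depending regularly on the point, makes the entries in (5.1) vanish. The entries $(p,i+1)$ and $(i,q)$ of $ab=ba=h^2I$ then give
$$a_{pi}=b_{pi}=a_{i+1,q}=b_{i+1,q}=0 .$$
So the pair is a block sum. The $2\times2$ block is determined by $h$ and $a_{i,i+1}$. The other block lies in $W_{m-2}$: this is clear for $h\ne0$, and follows in general by density. ∎

**Proposition 5.5.** *The components of $\partial W$ are the varieties $Z_\pi$. At a general point of each of them, $W$ is smooth and $dh\neq0$.*

*Proof.* This is trivial for $m\le1$. Let $m\ge2$. Each component has dimension $N$, so by Proposition A.2 it meets some open set $\{a_{i,i+1}\ne0\}$.

By Lemma 5.4 and induction, the components meeting this set correspond to the patterns $\pi'$ on $m-2$ points, and they inherit the smoothness statement. Let $\pi$ be obtained from $\pi'$ by inserting the arc $\{i,i+1\}$. The corresponding component is contained in $Z_\pi$. It is also $\mathbf U$-stable and contains the monomial pairs in $Z_\pi\cap O_\pi$, so it equals $Z_\pi$. ∎

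For a diagonal matrix $D$ with entries $\pm1$, we call
$$W^D=\{(Da,bD,h):(a,b,h)\in W\}$$
a *sheet*. The components of its border are of the form $Z_\pi^\sigma$, one for each $\pi$.

We need the following theorem of Kalkbrener and Sturmfels [KS95, Theorem 2]; see also [Var09]. *The flat limit of an irreducible cone under a one-parameter group of diagonal matrices is equidimensional and connected in codimension one.*

**Proposition 5.6.** *We have $\sum_\pi\deg Z_\pi=\deg W=\Delta_m$.*

*Proof.* The first equality follows from Proposition 5.5.

For the second, fix integers $w_1<\dots<w_m$ and put $\delta_{pq}=t^{|w_p-w_q|}$. Write $G=(\delta_{pq}z_{pq})$. Let $Y$ be the flat limit for $t\to0$, in the coordinates $(z,h)$, of the closure of $\{GG^t=h^2I,\ h\ne0\}$. Then $\deg Y=2^m\Delta_m$. Put $a=(z_{pq})_{p\le q}$ and $b=(z_{qp})_{p\le q}$.

*Step 1: the sheets.* For $p\le q$, divide the entry $(p,q)$ of $GG^t=I$ by $\delta_{pq}$. At $t=0$ this gives $ab=I$, where $a$ and $b$ have the same diagonal. The Jacobian with respect to the entries of $b$ is triangular and invertible. So the components of $Y$ outside $h=0$ are the $2^m$ sheets, each with multiplicity one.

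It remains to show that $\dim(Y\cap\{h=0\})\le N$. We use induction on $m$, for all weights at once. The cases $m\le1$ are clear.

*Step 2: the part of $Y\cap\{h=0\}$ with $a_{i,i+1}\ne0$ has dimension at most $N$.* A point of this set is the reduction of a solution $(z,h)$ over $\mathcal O=\mathbb C[[t^{1/\ell}]]$, for some $\ell$, with $h\ne0$ and $GG^t=G^tG=h^2I$.

Comparing the first $i$ rows of $G$ with its first $i$ columns gives
$$\sum_{p\le i<q}(G_{pq}^2-G_{qp}^2)=0 .$$
Dividing by $\delta_{i,i+1}^2$ and reducing, we get $b_{i,i+1}=\pm a_{i,i+1}$. So $z_{i,i+1}$ and $z_{i+1,i}$ are units.

The matrices with entries $G_{pq}\in\delta_{pq}\mathcal O$ form an algebra. On it, the map sending $G$ to the reduction of $a$ is multiplicative. Let $\xi$ be the skew matrix whose entries above the diagonal are $\xi_{pi}=\delta_{pi}\lambda_p$ for $p<i$, and $\xi_{i+1,q}=\delta_{i+1,q}\mu_q$ for $q>i+1$, with $\lambda_p,\mu_q\in\mathcal O$. The orthogonal matrix $K=(I+\xi/2)(I-\xi/2)^{-1}$ lies in this algebra and reduces to an element $g\in H_i$. Define $K'$ in the same way. Then $G\mapsto KGK'^t$ reduces to the action of $(g,g')$.

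By (5.1) and Hensel's lemma, we may therefore assume
$$z_{p,i+1}=z_{i+1,p}=z_{iq}=z_{qi}=0\qquad(p<i,\ q>i+1).$$
The orthogonality of rows $p$ and $i+1$, and of columns $i$ and $q$, now reads
$$z_{i+1,i}\,z_{pi}=-\sum_{q>i+1}\delta_{i+1,q}^2\,z_{pq}z_{i+1,q},\qquad z_{i+1,i}\,z_{i+1,q}=-\sum_{p<i}\delta_{pi}^2\,z_{pq}z_{pi}.$$
By Nakayama's lemma, all $z_{pi}$ and $z_{i+1,q}$ vanish. The same argument applies to $G^t$, so $G$ is a block sum.

The $2\times 2$ block reduces to a pair with zero diagonal and $b_{i,i+1}=\pm a_{i,i+1}$. The other block reduces to a point of the corresponding set $Y\cap\{h=0\}$ for $m-2$. By induction, the dimension is at most $(2m-4)+1+\binom{m-2}2=N$.

*Step 3: connectedness.* Suppose that $Y$ has a component in $h=0$. Apply the theorem of Kalkbrener and Sturmfels to each of the two components of $\mathrm O_m$. It shows that some component of $Y$ in $h=0$ meets a sheet in dimension $N$, and hence contains some $Z_\pi^\sigma$. This component has dimension $N+1$ and meets some set $\{a_{i,i+1}\ne0\}$, contradicting Step 2. ∎

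## 6. Construction

**Definition 6.1.** A *system of type $(i,j)$* consists of $i$ equations $u^tav=\gamma$ and $j$ equations $u^tbv=\gamma$. Each equation has its own real data $u,v,\gamma$.

Let $Y$ be a cycle of dimension $d$ that is homogeneous in $a$ and in $b$ separately. For $i+j=d$, let $d_{ij}(Y)$ be its number of intersection points with $i$ general affine hyperplanes in $a$ and $j$ general affine hyperplanes in $b$. These numbers are the coefficients of the multidegree of $Y$ [MS05, Chapter 8]. They are additive in $Y$, and their sum is $\deg Y$. If $Y$ is irreducible and $\phi$ is an entry of $a$ that does not vanish on $Y$, then $d_{ij}(Y)=d_{i-1,j}(\operatorname{div}\phi)$ for $i\geq1$.

We use the resolutions $f\colon\widetilde Y\to\overline O_\rho$ of Proposition B.1, with their divisors $D_l$ and strata $S_J=\bigcap_{l\in J}D_l$.

**Proposition 6.2.** *For every $(i,j)$ there is one system of type $(i,j)$ that has at least $d_{ij}(\overline O_\rho)$ real nondegenerate solutions on every orbit $O_\rho$ of dimension $i+j$.*

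*Proof.* We use induction on $i+j$. The case $i=j=0$ is trivial. By symmetry assume $i\ge1$, and take a system $\mathcal S$ of type $(i-1,j)$ given by induction.

Let $Y=\overline O_\rho$ have dimension $i+j$. If $a$ vanishes on $Y$, then $d_{ij}(Y)=0$. Otherwise, let $\phi$ be the leftmost nonvanishing entry in the lowest nonvanishing row of $a$. On $O_\rho$, the function $\phi$ is an arrow coordinate. By Proposition B.1, the divisor of $\phi\circ f$ is a reduced sum of some of the $D_l$. Hence
$$d_{ij}(Y)=\sum_l d_{i-1,j}(f_*[D_l]),$$
where the sum runs over these $D_l$.

The real nondegenerate solutions of $\mathcal S$ on the open orbit of $f(D_l)$ lift to real points of $D_l$ lying on no other divisor. So $\mathcal S$, together with $\phi=0$, has at least $d_{ij}(Y)$ real nondegenerate solutions on $\widetilde Y$.

Now take $u_p=s^{m(m-p)}$ and $v_q=s^q$. After division by a power of $s$, the restriction of $u^tav$ to $Y$ tends to $\phi$ as $s\to0$. There are finitely many orbits, so one small $s\ne0$ works for all of them. Add the equation $u^tav=0$ to $\mathcal S$. Finally, perturb the constants $\gamma$ generically, which moves all solutions into $f^{-1}(O_\rho)\cong O_\rho$. ∎

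**Proposition 6.3.** *There is a system of $N$ equations that has, for every sheet, at least $\Delta_m/(N+1)$ real nondegenerate solutions on the part $h=1$ of that sheet.*

*Proof.* Fix a pattern $\pi$ with $k$ arcs and signs $\sigma$. Let $Z(s)$ be the image of $Z_\pi^\sigma$ under $(a,b)\mapsto(sa,b)$. On $O_\pi$ it is given by the equations $\chi_\alpha=\sigma_\alpha s$. We compute the limit of its strict transform in $\widetilde Y$ as $s\to0$.

Let $\nu_l=(\operatorname{ord}_{D_l}\chi_\alpha)_\alpha\in\mathbb Z^k$. By Proposition B.1, the nonzero $\nu_l$ are incidence vectors of the edges of a directed graph. Its vertices are the arcs and one root, and the coordinate of the root is omitted. This has two consequences.

- Any $k$ linearly independent $\nu_l$ form a basis of $\mathbb Z^k$.
- The vector $\mathbf 1=(1,\dots,1)$ is not in the span of fewer than $k$ of the $\nu_l$. Indeed, fewer than $k$ edges leave a connected component without the root, and the sum of the coordinates over that component vanishes on those edges.

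Call $J$ *admissible* if $(\nu_l)_{l\in J}$ is a basis and $\mathbf 1=\sum_{l\in J}c_l\nu_l$ with all $c_l>0$. The $c_l$ are then integers.

Approach a point of the limit along a curve and take orders of vanishing. This shows that $\mathbf 1$ is a nonnegative combination of the $\nu_l$ for which $D_l$ contains the point. By Carathéodory's theorem, the point lies on $S_J$ for an admissible $J$.

Conversely, let $J$ be admissible, and consider a point of $S_J$ on no other divisor. If $\zeta_l$ are local equations of the $D_l$, then near this point the equations $\chi_\alpha=\sigma_\alpha s$ are equivalent to
$$\zeta_l=s^{c_l}\cdot(\text{unit})\qquad(l\in J).\tag{6.1}$$
These equations are real near a real point. So the limit is the reduced sum of the admissible $S_J$, and it does not depend on $\sigma$.

Let $\Gamma$ be the sum of the cycles $f_*[S_J]$, over all $\pi$ and all admissible $J$. By Proposition 5.6, $\deg\Gamma=\Delta_m$. Hence $d_{ij}(\Gamma)\ge\Delta_m/(N+1)$ for some $(i,j)$ with $i+j=N$.

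Take the system of this type from Proposition 6.2. By (6.1), its solutions on the open orbits of the $f(S_J)$ deform to distinct real nondegenerate solutions on $Z(s)$. One small $s\ne0$ works for all $\pi$ and $\sigma$. Undoing the scaling of $a$ preserves the type of the system. So we obtain a system with at least $d_{ij}(\Gamma)$ real nondegenerate solutions on the border of each sheet.

After perturbing the constants, these solutions are general points of the border in the sense of Proposition 5.5. They therefore persist on $W^D\cap\{h=\eta\}$ for small $\eta\ne0$. Dividing the solutions and the constants by $\eta$ finishes the proof. ∎

**Theorem 6.4.** *For every $n\ge2$,*
$$\frac{C_n}{n^2+n+2}\;\le\;\frac{\deg \mathrm{SO}_{n+1}}{n^2+n+2}\;\le\;R_n\;\le\;C_n .$$

*Proof.* The outer inequalities are Theorem 4.2 and Proposition 2.2.

For the middle one, write $M_{pq}=t^{|p-q|}z_{pq}$ for $(p,q)\ne(m,m)$, and put $z_{mm}=1$. Define $a$ and $b$ as in Proposition 5.6. The group $\mathrm E_n$ is given by $AA^t=I$ and $Ax+y=0$, and on it $M_{mm}=-\langle y,y\rangle/2=O(t^2)$.

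As in Step 1 of that proof, these equations, divided by the appropriate powers of $t$, define a family that is smooth over $t=0$. Its special fiber consists of the parts $h=1$ of the sheets with $D_{mm}=1$. The $2^{n-1}$ sheets among them with $\det D=1$ are limits of $\mathrm{SE}_n$.

For real vectors $u$ and $v$, we have as $t\to0$
$$\sum_{p,q}(t^pu_p)M_{pq}(t^{-q}v_q)\to u^tav-u_mv_m,\qquad\sum_{p,q}(t^{-p}v_p)M_{pq}(t^qu_q)\to u^tbv-u_mv_m .$$
Take the system of Proposition 6.3, perturbed so that $u_mv_m\ne0$ in each equation. By (2.1), it is the limit of the leg equations of a family of real platforms. For small $t\ne0$, such a platform has at least
$$\frac{2^{n-1}\Delta_m}{N+1}=\frac{\deg\mathrm{SO}_{n+1}}{n^2+n+2}$$
real nondegenerate assembly modes. ∎

## Appendix A. Pairs of triangular matrices with zero products

Let $\rho$ be a placement. An index $q$ is called *up*, *flat* or *down* if it is the right end of zero, one or two arrows.

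A basis vector of index less than $q$ is *free at $q$* if it lies on no arrow with right end less than $q$. At $q$ there are equally many free vectors of each of the two kinds, $e$ and $f$. We call this number $\varepsilon_{q-1}$. Thus $\varepsilon_0=0$, and $\varepsilon_q-\varepsilon_{q-1}$ is $1$, $0$ or $-1$ according as $q$ is up, flat or down.

The *depth* of an arrow with right end $q$ is the number of vectors free at $q$ that are of the same kind as its target and have larger index than the target.

The normal form in the next lemma is a version of Barannikov's [Bar94].

**Lemma A.1.** *Every point of $\mathcal C$ is $\mathbf U$-equivalent to a unique monomial pair. Moreover,*
$$\dim O_\rho=N+\#\{\text{down indices}\}-\binom{\varepsilon_m}2-\sum_{\text{arrows}}\operatorname{depth}.$$

*Proof.* Suppose that the pair is monomial on the first $q-1$ indices. Since $ba=0$, the vector $af_q$ is a combination of targets of arrows and of free vectors. We remove the targets by modifying $f_q$. If the remainder is nonzero, we rescale it and use it in place of the last free vector occurring in it. We treat $be_q$ in the same way. This proves existence. Uniqueness is the uniqueness of the Bruhat normal forms of $a$ and $b$.

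The same description shows that the $q$-th columns of the points of $O_\rho$, given the earlier columns, depend on
$$(q-1-\varepsilon_{q-1})+\sum(\varepsilon_{q-1}-\operatorname{depth})=(q-1)+(\varepsilon_{q-1}-\varepsilon_q)\varepsilon_{q-1}-\sum\operatorname{depth}$$
parameters. Here the sums run over the arrows with right end $q$.

Now sum over $q$. Match each down index $q$ with the last index $p<q$ such that $\varepsilon_{p-1}=\varepsilon_q$; this index $p$ is up. In the middle term, each matched pair contributes $1$, and the unmatched up indices contribute $-\binom{\varepsilon_m}2$. ∎

**Proposition A.2.** *For $m\ge2$, the locus in $\partial W$ where all $a_{i,i+1}$ vanish has dimension at most $N-1$.*

*Proof.* This locus meets only orbits $O_\rho$ without arrows of length one. Fix such a $\rho$.

For a down index $q$ matched with $p$, put $I_q=[p,q]$. Exactly $|I_q|$ arrows have their right end in $I_q$. We call $q$ *closed* if all of them also have their left end in $I_q$. Let $c$ be the number of closed indices.

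*Step 1: $\dim(\partial W\cap O_\rho)\le\dim O_\rho-c$.* Let $q$ be closed and put $I=I_q$. The arrows inside $I$ cover all basis vectors with index in $I$. Let $P$ and $Q$ be the sets of left and right ends of the $a$-arrows among them, and let $k=|P|$.

Jacobi's formula for the minors of an inverse matrix, applied to the diagonal block indexed by $I$, gives on $W$
$$h^{|I|-k}\det a[P,Q]=\pm\,h^{k}\det b[I\setminus Q,\,I\setminus P].$$
Cancel the common power of $h$ and evaluate at a monomial pair in $\partial W\cap O_\rho$. Both minors are nonzero there, so $k=|I|/2$. Hence, inside $I$, the product of the $a$-arrow coordinates equals that of the $b$-arrow coordinates up to sign.

These $c$ relations are independent, because the one for $q$ involves arrows ending at $q$ and no later arrows. Since $\partial W$ is $\mathbf U$-stable, the claim follows.

*Step 2: $\dim O_\rho\le N+c-1$.* Let $q$ be a down index that is not closed, with $I_q=[p,q]$. Among the arrows with right end in $I_q$ and left end before $p$, choose one whose right end $q'$ is smallest. *Charge* $q$ to this arrow.

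At $q'$ there are $\varepsilon_{q'-1}-\varepsilon_q\ge1$ free vectors of each kind with index at least $p$. So this number, which we call the *level* of the charge, is at most the depth of the arrow. The arrow and the level determine $q$, as the first index from $q'$ on at which $\varepsilon$ takes the given value. Thus the number of charges on an arrow is at most its depth, and Lemma A.1 gives
$$\dim O_\rho\le N+c-\binom{\varepsilon_m}2 .$$
It remains to show that $\varepsilon_m\ge2$, or that some arrow of positive depth has no charge of level one.

Suppose first that there is no down index. Then there are no charges. Either all indices are up, and $\varepsilon_m=m\ge2$, or the arrow ending at the first flat index has positive depth, as its length is not one.

Otherwise, let $q$ be the first down index. Only $q$ itself can give a charge of level one to an arrow ending at $q$.

- If $q-1$ is up, both arrows ending at $q$ have positive depth, and $q$ is charged to only one of them.
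- If $q-1$ is flat, one of $e_{q-1},f_{q-1}$ is free at $q$. So one arrow ending at $q$ has positive depth. The index $p+1<q$ is flat, and its arrow has left end before $p$. So $q$ is charged to that earlier arrow.

This proves Step 2, and the two steps give the claim. ∎

## Appendix B. Resolutions of orbit closures

The following is an adaptation of the Bott–Samelson construction [Dem74]. Its use in Proposition 6.2 is analogous to Knutson's co-transition formula for matrix Schubert varieties [Knu22].

**Proposition B.1.** *For each placement $\rho$ there is a proper $\mathbf B$-equivariant map $f\colon\widetilde Y\to\overline O_\rho$ from a smooth variety, together with $\mathbf B$-stable divisors $D_l$ having simple normal crossings. They are all defined over $\mathbb R$, and have the following properties.*

1. *The map $f$ identifies $\widetilde Y\setminus\bigcup D_l$ with $O_\rho$.*
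2. *Each $S_J=\bigcap_{l\in J}D_l$ is irreducible and maps onto an orbit closure. If this map preserves the dimension, it is an isomorphism over the open orbit, and the preimage of that orbit in $S_J$ meets no $D_l$ with $l\notin J$.*
3. *Each arrow coordinate has order $0$ or $\pm1$ along each $D_l$.*
4. *If $\rho$ is a pattern, then each vector $(\operatorname{ord}_{D_l}\chi_\alpha)_\alpha$ is zero, a unit vector up to sign, or a difference of two unit vectors.*

*Proof.* Call a basis vector a *target*, a *source*, or *unused*, according to its role in $\rho$. In each of the two spaces, the *standard order* lists first the targets, ordered as their sources. Then come the unused vectors, and then the sources, ordered as their targets.

*The standard case.* Suppose that both bases are in standard order. Then $\overline O_\rho$ is a linear space $V$: each of $a$ and $b$ is an arbitrary upper triangular block in the upper right corner. The arrow coordinates are the diagonal entries of these blocks. We take $\widetilde Y=V$, and the $D_l$ are the hyperplanes where these entries vanish.

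*The inductive step.* Otherwise, two adjacent basis vectors are out of order. Exchange them to get $\rho'$, in which they are $v,v'$, in this order. Let $\mathbf P\supset\mathbf B$ be the corresponding minimal parabolic subgroup, with unipotent radical $\mathbf R$.

The transvection $v'\mapsto v'+cv$ fixes every monomial pair of shape $\rho'$ if $v$ is not a source and $v'$ is not a target. If both are targets, or both are sources, it does so after being combined with an upper triangular transvection of the other ends of the two arrows. Hence the $\mathbf U$-orbit of such a pair is also its $\mathbf R$-orbit.

Let $\zeta$ be the entry below the diagonal of an element of $\mathbf P$. If $\zeta\neq0$, this element lies in $\mathbf U w\mathbf U$, where $w$ is a monomial matrix with
$$w(v)=\zeta v',\qquad w(v')=\zeta^{-1}v\cdot(\text{unit}),$$
and the other entries of $w$ are units on $\mathbf P$. Since $w$ normalizes $\mathbf R$, the element maps $O_{\rho'}$ into $O_\rho$, and it acts on arrow coordinates as $w$ does. Up to units:

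- an arrow with target $v$ or source $v'$ is multiplied by $\zeta$;
- an arrow with source $v$ or target $v'$ is multiplied by $\zeta^{-1}$.

In particular $\mathbf P\cdot O_{\rho'}=O_{\rho'}\cup O_\rho$, with $O_\rho$ dense. So $\dim O_\rho=\dim O_{\rho'}+1$, and we may use induction on the dimension. We put $\widetilde Y=\mathbf P\times^{\mathbf B}\widetilde Y'$, with the divisors induced from $\widetilde Y'$ and the new divisor $\zeta=0$.

*The properties.* The description of the action of $w$ gives (3). It also gives (4). Indeed, in each space an arc owns two basis vectors, and they contribute to $\chi_\alpha$ with the same sign. The vectors $v$ and $v'$ contribute with opposite signs.

Each $S_J$ is an iterated bundle of projective lines and a linear space, so it is irreducible. Stabilizers of pairs in $\mathbf B$ are open subsets of linear spaces, so they are connected. Therefore a generically finite equivariant map from an irreducible variety onto an orbit closure is an isomorphism over the open orbit. The preimage of that orbit is a single dense orbit, and so it meets no proper closed stable subset. This gives (1) and (2). ∎

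## Appendix C. The size of the determinant

**Proposition C.1.** *We have $2^{-\lfloor m/2\rfloor}(\pi/2)^N\le\Delta_m\le(\pi/2)^N$.*

*Proof.* The matrix in (1.1) is the Gram matrix of the $\lfloor m/2\rfloor$ functions $x^\alpha/\alpha!$ for the weight $e^{-x}$ on $(0,\infty)$. There we have
$$\tfrac12\operatorname{sech}x\le e^{-x}\le\operatorname{sech}x .$$
So it suffices to show that the Gram determinant for the weight $\operatorname{sech}x$ is $(\pi/2)^N$.

The monic orthogonal polynomials $p_\alpha$ for $\operatorname{sech}x$ on $\mathbb R$ are rescaled Meixner–Pollaczek polynomials [KLS10, §9.7]. The polynomial $p_\alpha$ has the parity of $\alpha$, and
$$\int_0^\infty p_\alpha(x)^2\operatorname{sech}x\,dx=(\pi/2)^{2\alpha+1}(\alpha!)^2 .$$
All our $\alpha$ have the same parity, so these $p_\alpha$ are also orthogonal on $(0,\infty)$. The determinant is therefore $\prod_\alpha(\pi/2)^{2\alpha+1}$, and $\sum_\alpha(2\alpha+1)=N$. ∎
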